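# A short proof of the ray optics limit in photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of De Nittis and Lein [DL] says that, in a photonic crystal modulated on the scale $1/\lambda$, quadratic observables follow a ray flow up to errors $O(\lambda^2)$. We give a short proof based on one explicit unitary rotation. For scalar observables it uses no superadiabatic projection and covers a larger class of states. The statement printed in [DL] for non-scalar observables is false unless the modulation factor $\tau$ is constant. We prove it in that case, disprove it in every other case, and prove a corrected statement under the original hypotheses and with the original error.

## 1. Known results and what is new

Theorem 3.7 of [DL] has two parts: (i) for scalar observables and (ii) for operator-valued ones.

Ray equations with a Berry curvature term appear in [LF, SN], and for photonic crystals in [RH]. Panati, Spohn and Teufel [PST] justified them with error $O(\lambda^2)$ for Bloch electrons with a trivial Bloch bundle. The recent work [COS] treats Gaussian beams in non-periodic media, which is a different problem.

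The simplest proof I know for arbitrary bundles is that of Stiepan and Teufel [ST], condensed in [T2] and adapted to Maxwell's equations in [DL]. It has three ingredients:

* **(a)** A superadiabatic projection $\Pi$. Its symbol is constructed to all orders, resummed, quantized and corrected to an exact projection [DL2].
* **(b)** A Moyal expansion of the compression of the Maxwell operator to $\operatorname{ran}\Pi$. This needs symbols whose values are unbounded operators.
* **(c)** A commutator identity, followed by Duhamel's formula.

This paper contributes the following.

1. **A proof of part (i) without (a) and (b)** (Section 3). A scalar observable almost commutes with the *unperturbed* band projection $P$. An out-of-band component of size $\lambda$ therefore changes its expectation only by $O(\lambda^2)$, and we may work with $P$. Then (b) becomes one line, and (a) is replaced by a single rotation. The only imported tools are textbook ones, chiefly the Weyl calculus for bounded symbols. No lemma of [DL], [DL2] or [ST] is used.
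2. **A stronger statement** (Theorem 1). It holds for every initial state, and its error is $O(\lambda^2)$ for all states within $O(\lambda)$ of $\operatorname{ran}P$.
3. **The correct form of part (ii)** (Theorem 2), and the exact range of validity of the printed form (Theorem 3).

The rotation is the classical device of Foldy–Wouthuysen and Schrieffer–Wolff [FW, SW]. From [ST] I keep ingredient (c), with $P$ in place of $\Pi$, and the observation that the second-order part of the Hamiltonian need not be computed. Lemma 4 uses the argument of Davis and Kahan [DK].

## 2. Setting and statements

The hypotheses are those of [DL].

### The Maxwell operator

Let $W$ be a measurable Hermitian $6\times6$ matrix function on $\mathbb R^3$. It is periodic under a lattice $\Gamma$ and bounded above and below by positive constants. It need not be real. Let $\mathfrak H=L^2(\mathbb R^3,\mathbb C^6)$ and $\mathfrak h=L^2(\mathbb R^3/\Gamma,\mathbb C^6)$, both with weight $W^{-1}$. The operator

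$$M_0=W\begin{pmatrix}0&i\,\mathrm{curl}\\-i\,\mathrm{curl}&0\end{pmatrix}$$

is selfadjoint on $D=H(\mathrm{curl})^2\subset\mathfrak H$. The Zak transform $\psi\mapsto\sum_{\gamma\in\Gamma}e^{-ik\cdot(y+\gamma)}\psi(y+\gamma)$ turns $x$ into $i\nabla_k$. It decomposes $M_0$ into operators $M_0(k)=M_0(0)+k\cdot J$ on $\mathfrak h$, where the $J_j$ are bounded matrix functions of $y$.

Let $\tau_\varepsilon,\tau_\mu\in C_b^\infty(\mathbb R^3)$ be bounded below by a positive constant. Assume that $W$ is block diagonal or that $\tau_\varepsilon=\tau_\mu$. Put

$$\sigma=\tau^2=\tau_\varepsilon\tau_\mu,\qquad S=\operatorname{diag}(\tau_\varepsilon^{-1},\tau_\mu^{-1})(\lambda x),\qquad M=S^{-1}M_0S^{-1}.$$

The operator $M$ is selfadjoint on $D$. Multiplication by $S$ maps the physical energy space unitarily onto $\mathfrak H$ and carries the modulated Maxwell operator $S^{-2}M_0$ to $M$. We work in this representation and write $\psi_t=e^{-itM/\lambda}\psi$.

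### Symbols

Let $\mathcal S$ be the space of $f\in C_b^\infty(\mathbb R^6,\mathcal B(\mathfrak h))$ satisfying

$$f(r,k-\gamma^*)=e^{i\gamma^*\cdot y}f(r,k)e^{-i\gamma^*\cdot y}\qquad(\gamma^*\in\Gamma^*).$$

A symbol is *scalar* if its values are multiples of the identity. Symbols may depend on $\lambda\in(0,1]$ and on times in a fixed interval $[-T,T]$, with uniform bounds. All $O$-estimates are in norm and are uniform in these times.

Write $\hat f=\mathrm{Op}(f)$ for the Weyl quantization with $r\mapsto i\lambda\nabla_k$. Let $\mathcal A=\mathrm{Op}(\mathcal S)$ and $\{f,g\}=\nabla_kf\cdot\nabla_rg-\nabla_rf\cdot\nabla_kg$. We use three standard facts ([PST, Appendix A], [T1, Appendices A and B]).

* **(W1)** $\hat f^*=\widehat{f^*}$, and $\|\hat f\|$ is bounded, uniformly in $\lambda$, by a constant times finitely many sup norms of derivatives of $f$.
* **(W2)** $\hat f\hat g\in\mathrm{Op}\big(fg-\tfrac{i\lambda}2\{f,g\}\big)+\lambda^2\mathcal A$.
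* **(W3)** If $a$ is scalar, then $\tfrac i\lambda[\hat a,\hat f]\in\mathrm{Op}\{a,f\}+\lambda^2\mathcal A$, because the even terms of the Moyal expansion cancel.

We write $A\equiv A'$ for $A-A'\in\lambda\mathcal A$. Identities involving unbounded operators are meant on $D$.

### The band and its rays

Let $\omega(k)$ be a simple band of $M_0(k)$, uniformly separated from the rest of the spectrum. It is positive, as in [DL, §4.1]. Let $\pi_0=|\varphi\rangle\langle\varphi|$ be its eigenprojection, with $\varphi=(\varphi^E,\varphi^H)$. No continuity of $\varphi$ is assumed. The reduced resolvent is

$$\rho(k)=(M_0(k)-\omega+\pi_0)^{-1}(1-\pi_0).$$

By Riesz's formula, $\pi_0$ and $\omega$ are smooth, and hence so is $\rho$. All three are equivariant, so they belong to $\mathcal S$. Put $P=\hat\pi_0$ and $Q=1-P$. These are exact orthogonal projections, because $\pi_0$ depends only on $k$. The operators $P$ and $\hat\rho$ map $\mathfrak H$ into $D$, and

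$$M_0P=PM_0=\hat\omega P,\qquad M_0\hat\rho=Q+\hat\omega\hat\rho. \tag{1}$$

Since $\pi_0$ has rank one, (W2) gives, for scalar $a$ and any $f\in\mathcal S$,

$$[\hat a,\hat f]\equiv0,\qquad P\hat fP\equiv P\,\mathrm{Op}\big(\operatorname{tr}(\pi_0f)\big)P. \tag{2}$$

Put $\ell=\nabla\ln(\tau_\varepsilon/\tau_\mu)$ and $\mathcal P=\operatorname{Im}\int\overline{\varphi^E}\times\varphi^H\,dy$. The dispersion relation and the Berry curvature are

$$\Omega=\sigma\omega-\lambda\sigma\,\mathcal P\cdot\ell,\qquad \Xi_{jl}=-i\operatorname{tr}\big(\pi_0[\partial_j\pi_0,\partial_l\pi_0]\big).$$

In a local smooth gauge, $\Xi=(\nabla_k\times i\langle\varphi,\nabla_k\varphi\rangle)^\times$ as in [DL], where $v^\times w=v\times w$. Let $\Phi_t$ be the flow of

$$\dot r=\nabla_k\Omega-\lambda\,\Xi\,\nabla_r\Omega,\qquad\dot k=-\nabla_r\Omega. \tag{3}$$

Its vector field acts on functions by

$$Xb=\{\Omega,b\}+\lambda\sum_{j,l}\Xi_{jl}\,\partial_{r_j}\Omega\,\partial_{r_l}b .$$

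The coefficients of $X$ are periodic in $k$ and bounded with all derivatives. Hence composition with $\Phi_t$ preserves $\mathcal S$, and $\partial_t(a\circ\Phi_t)=X(a\circ\Phi_t)$.

**Theorem 1.** *For every scalar symbol $a$ and every $T>0$ there is $C$ such that, for all $\psi\in\mathfrak H$, $|t|\le T$ and $0<\lambda\le1$,*

$$\big|\langle\psi_t,\hat a\psi_t\rangle-\langle\psi,\mathrm{Op}(a\circ\Phi_t)\psi\rangle\big|\le C\big(\lambda^2\|\psi\|^2+\|Q\psi\|^2\big).$$

### The theorem of De Nittis and Lein

Let $P_+=1_{(0,\infty)}(M)$. In [DL] a real field $(\mathbf E,\mathbf H)$ is represented by its positive-frequency part $\psi=P_+S(\mathbf E,\mathbf H)$. The observable with symbol $f$ has, by definition, the value $2\operatorname{Re}\langle\psi_t,\hat f\psi_t\rangle$ at time $t$.

Their theorem is stated for $\psi\in\operatorname{ran}P_+\Pi$, where $\Pi$ is the superadiabatic projection. We call such $\psi$ *admissible*. We let $\Pi$ be any orthogonal projection with

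$$\Pi=P+\lambda\hat\pi_1+O(\lambda^2),\quad\pi_1\in\mathcal S,\qquad\Pi D\subset D,\qquad[M,\Pi]=O(\lambda^3). \tag{4}$$

These are weaker than the defining properties of the projection in [DL, §3.2]. For completeness, the end of Section 4 constructs such a $\Pi$.

By (W2), $\Pi\hat f\Pi=\mathrm{Op}(f_{\rm ro})+O(\lambda^2)$, where

$$f_{\rm ro}=\pi_0f\pi_0+\lambda\Big(\pi_1f\pi_0+\pi_0f\pi_1-\tfrac i2\{\pi_0,f\}\pi_0-\tfrac i2\pi_0\{f,\pi_0\}\Big). \tag{5}$$

This is the modified observable of [DL]. Each term begins or ends with $\pi_0$, so

$$f^\flat:=\operatorname{tr}f_{\rm ro}=\operatorname{tr}(\pi_0f_{\rm ro})$$

is a scalar symbol.

**Theorem 2 (ray optics limit).** *As $\lambda\to0$, the following hold uniformly for admissible unit vectors $\psi$ and $|t|\le T$.*

*(i) For scalar $f$,*
$$\langle\psi_t,\hat f\psi_t\rangle=\langle\psi,\mathrm{Op}(f\circ\Phi_t)\psi\rangle+O(\lambda^2).$$

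*(ii) For every $f\in\mathcal S$,*
$$\langle\psi_t,\hat f\psi_t\rangle=\langle\psi,\mathrm{Op}(f^\flat\circ\Phi_t)\psi\rangle+O(\lambda^2).$$

Taking twice the real part in (i) gives exactly [DL, Theorem 3.7(i)]. Part (ii) of that theorem asserts instead that, for $f=f^*$,

$$\langle\psi_t,\hat f\psi_t\rangle=\langle\psi,\mathrm{Op}(f_{\rm ro}\circ\Phi^{\rm c}_t)\psi\rangle+O(\lambda^2). \tag{6}$$

Here $\Phi^{\rm c}$ is the flow of (3) with the term containing $\Xi$ deleted.

**Theorem 3.** *If $\tau$ is constant, then (6) holds for all $f\in\mathcal S$. If $\tau$ is not constant, then (6) fails for $f=\pi_0$, whatever the crystal and the band, and the error does not even tend to zero.*

## 3. Proof of Theorem 1

### Step 1. The blocks of $M$

Leibniz's rule gives $[M_0,\hat\sigma]=-i\lambda\,\mathrm{Op}(J\cdot\nabla\sigma)$ and

$$M=\tfrac12(\hat\sigma M_0+M_0\hat\sigma)+\lambda\hat v,\qquad v=-\tfrac i2\,\sigma W\begin{pmatrix}0&\ell^\times\\\ell^\times&0\end{pmatrix}.$$

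Moreover,

$$\operatorname{tr}(\pi_0v)=-\tfrac i2\sigma\int\Big(\overline{\varphi^E}\cdot(\ell\times\varphi^H)+\overline{\varphi^H}\cdot(\ell\times\varphi^E)\Big)dy=-\sigma\,\mathcal P\cdot\ell .$$

So (1), (2) and (W2) yield

$$PMP=P\big(\tfrac12(\hat\sigma\hat\omega+\hat\omega\hat\sigma)+\lambda\hat v\big)P\in P\hat\Omega P+\lambda^2\mathcal A. \tag{7}$$

Also $M\equiv\hat\sigma M_0$. Hence $MP\equiv\hat\Omega P$ and, by taking adjoints, $PM\equiv P\hat\Omega$. Since $Q\hat\Omega P\equiv0$, the operator $B:=\lambda^{-1}QMP$ belongs to $\mathcal A$, and

$$M=PMP+QMQ+\lambda(B+B^*). \tag{8}$$

### Step 2. One rotation removes $B$

Put $G=\hat\rho\,\hat\sigma^{-1}B\in\mathcal A$. Using (1), (2) and $B=QBP$,

$$MG\equiv\hat\sigma M_0G=\hat\sigma Q\hat\sigma^{-1}B+\hat\sigma\hat\omega G\equiv B+\hat\Omega G,\qquad GM=GPM\equiv G\hat\Omega .$$

Thus $[M,G]\equiv B$. The skew-adjoint operator $K=G^*-G$ therefore satisfies $[M,K]\equiv-(B+B^*)$. In particular $[M,K]\in\mathcal A$.

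Both $G$ and $G^*=PG^*$ map $\mathfrak H$ boundedly into $D$ with its graph norm. So $e^{sK}$ preserves $D$, and $e^{-sK}Me^{sK}$ has the bounded derivative $e^{-sK}[M,K]e^{sK}$. Taylor's formula gives

$$H:=e^{-\lambda K}Me^{\lambda K}=M+\lambda[M,K]+\tfrac{\lambda^2}2[[M,K],K]+O(\lambda^3).$$

Inserting (7) and (8),

$$H=P\hat\Omega P+QMQ+\lambda^2E+O(\lambda^3)\qquad\text{for some }E=E^*\in\mathcal A. \tag{9}$$

### Step 3. Scalar observables see only the band component

By density and scaling we may assume $\psi\in D$ and $\|\psi\|=1$. Put

$$\delta=\lambda+\|Q\psi\|,\qquad\phi_t=e^{-\lambda K}\psi_t=e^{-itH/\lambda}\phi_0.$$

By (9), $[H,Q]=O(\lambda^2)$. Duhamel's formula then gives $\|Q\phi_t\|\le\|Q\phi_0\|+O(\lambda)=O(\delta)$.

Let $b$ be scalar. By (2), $e^{-\lambda K}\hat be^{\lambda K}=\hat b+O(\lambda^2)$, and both $Q\hat bP$ and $P\hat bQ$ are $O(\lambda)$. In the state $\phi_t$, these off-diagonal blocks contribute $O(\lambda\delta)$, while $Q\hat bQ$ contributes $O(\delta^2)$. Therefore

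$$\langle\psi_t,\hat b\psi_t\rangle=\langle\phi_t,P\hat bP\phi_t\rangle+O(\delta^2). \tag{10}$$

### Step 4. The Berry curvature

For scalar $b$, (W2) gives $[\hat b,P]=i\lambda\,\mathrm{Op}(\nabla_rb\cdot\nabla\pi_0)+O(\lambda^2)$. Hence

$$P\hat\Omega Q\hat bP=P[P,\hat\Omega][\hat b,P]P=\lambda^2P\,\mathrm{Op}\Big(\sum_{j,l}\partial_{r_j}\Omega\,\partial_{r_l}b\;\partial_j\pi_0\,\partial_l\pi_0\Big)P+O(\lambda^3),$$

and likewise with $\Omega$ and $b$ exchanged. Insert both into the identity

$$[P\hat\Omega P,P\hat bP]=P[\hat\Omega,\hat b]P-P\hat\Omega Q\hat bP+P\hat bQ\hat\Omega P.$$

By (W3), (2) and the definition of $\Xi$,

$$\tfrac i\lambda[P\hat\Omega P,P\hat bP]=P\,\mathrm{Op}(Xb)P+O(\lambda^2). \tag{11}$$

### Step 5. Integration in time

Fix $t$. For $s$ between $0$ and $t$, put $a_s=a\circ\Phi_{t-s}$ and $A_s=P\hat a_sP$. Then $\dot A_s=-P\,\mathrm{Op}(Xa_s)P$ and $[QMQ,A_s]=0$. By (9) and (11),

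$$\frac d{ds}\langle\phi_s,A_s\phi_s\rangle=\big\langle\phi_s,\big(\dot A_s+\tfrac i\lambda[H,A_s]\big)\phi_s\big\rangle=i\lambda\langle\phi_s,[E,A_s]\phi_s\rangle+O(\lambda^2).$$

Now $(\hat a_s-A_s)\phi_s=\hat a_sQ\phi_s+Q\hat a_sP\phi_s=O(\delta)$, and the same holds for the adjoints. Since $a_s$ is scalar, (2) gives

$$\langle\phi_s,[E,A_s]\phi_s\rangle=\langle\phi_s,[E,\hat a_s]\phi_s\rangle+O(\delta)=O(\delta).$$

The derivative is therefore $O(\lambda\delta)$. Integrate from $0$ to $t$ and apply (10) at both ends. The total error is $O(\delta^2)$, which proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lemma 4.** *We have $(1-P_+)\Pi=O(\lambda^3)$. For admissible unit vectors $\psi$,*

$$\|(1-\Pi)\psi_t\|=O(\lambda^2),\qquad\|Q\psi_t\|=O(\lambda).$$

*Proof.* Let $Y=(1-P_+)\Pi$. Choose constants $c,z$, independent of $\lambda$, with $0<c\le\hat\tau\hat\omega\hat\tau\le z$. Since $MP\equiv\hat\tau\hat\omega\hat\tau P$, we have $\|(M-z)P\|\le z-c+O(\lambda)$. Since $M\le0$ on $\operatorname{ran}(1-P_+)$, (4) gives

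$$z\|YP\|\le\|(M-z)YP\|=\|Y(M-z)P\|+O(\lambda^3)\le(z-c+O(\lambda))\|Y\|+O(\lambda^3).$$

On the other hand, $Y=Y\Pi$ implies $\|YP\|\ge(1-O(\lambda))\|Y\|$. Hence $Y=O(\lambda^3)$.

If $\psi=P_+\xi$ with $\xi=\Pi\xi$, then $\psi=\xi-Y\xi$. For small $\lambda$ this gives $\|\xi\|\le2$ and $(1-\Pi)\psi=O(\lambda^3)$. Duhamel's formula and (4) give $[e^{-itM/\lambda},\Pi]=O(\lambda^2)$, which proves the first bound on $\psi_t$. The second follows from $\Pi-P=O(\lambda)$. ∎

Lemma 4 and Theorem 1 prove part (i).

**Lemma 5.** *For every $f\in\mathcal S$, $\ \Pi\hat f\Pi=\Pi\,\mathrm{Op}(f^\flat)\Pi+O(\lambda^2)$.*

*Proof.* Both sides are linear in $f$. Every $f$ is the sum of the scalar symbol $\operatorname{tr}(\pi_0f)$ and a symbol whose compression by $\pi_0$ vanishes. We treat these two cases.

Suppose $\pi_0f\pi_0=0$. Then $f_{\rm ro}=\lambda h$ with $h\in\mathcal S$, and $\Pi\hat f\Pi=\lambda\Pi\hat h\Pi+O(\lambda^2)$. Since $\Pi=P+O(\lambda)$, (2) allows us to replace $\lambda h$ by $\lambda\operatorname{tr}(\pi_0h)=f^\flat$.

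Suppose $f$ is scalar. Since $\pi_0(\partial_j\pi_0)\pi_0=0$, (5) gives $f^\flat=f+2\lambda f\operatorname{tr}(\pi_0\pi_1)$. By (2), the two sides differ by $2\lambda\hat fP\hat\pi_1P+O(\lambda^2)$. This is $O(\lambda^2)$, because

$$\lambda P\hat\pi_1P+O(\lambda^2)=P(\Pi-P)P=-P(\Pi-P)^2P=O(\lambda^2).\qquad∎$$

By Lemmas 4 and 5, $\langle\psi_t,\hat f\psi_t\rangle=\langle\psi_t,\mathrm{Op}(f^\flat)\psi_t\rangle+O(\lambda^2)$. Part (i), applied to $f^\flat$, now proves part (ii). ∎

**Existence of $\Pi$.** Build $K'$ from $QEP$ as $K$ was built from $B$ in Step 2. Since $H-M=O(\lambda)$,

$$e^{-\lambda^2K'}He^{\lambda^2K'}=H-\lambda^2(QEP+PEQ)+O(\lambda^3).$$

By (9), this commutes with $P$ up to $O(\lambda^3)$. So $\Pi=UPU^*$ with $U=e^{\lambda K}e^{\lambda^2K'}$ satisfies (4), with $\hat\pi_1=[K,P]$.

## 5. The printed non-scalar statement: proof of Theorem 3

This section is not needed for Theorems 1 and 2.

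The problem with (6) is that composition with the flow also moves the factor $\pi_0(k)$ in $f_{\rm ro}$. The Duhamel argument in [DL, Proposition 4.3] needs the transported symbol to commute with the projection, but this is checked only at time zero. It is known from other settings that matrix-valued symbols also need transport in the fibre; see [BG].

For two flows $\Phi,\Phi'$ whose vector fields $X,X'$ have scalar symbols as coefficients, we use the identity

$$g\circ\Phi_t-g\circ\Phi'_t=\int_0^t\big((X-X')(g\circ\Phi'_{t-s})\big)\circ\Phi_s\,ds. \tag{12}$$

### Constant $\tau$

In this case $\nabla_r\Omega\in\lambda\mathcal S$. So $\Phi^{\rm c}_t(r,k)=(r_t,k+\lambda\kappa)$, where the components of $\kappa$ are scalar symbols. By (12), the symbol $b:=f^\flat\circ\Phi^{\rm c}_t$ lies in $f^\flat\circ\Phi_t+\lambda^2\mathcal S$.

Write $f_{\rm ro}=f^\flat\pi_0+\lambda g$, where $g\in\mathcal S$ and $\pi_0g\pi_0=0$. Taylor expansion in $k$ gives

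$$f_{\rm ro}\circ\Phi^{\rm c}_t-b\in-b(1-\pi_0)+\lambda g'+\lambda^2\mathcal S,\qquad g'=b\,\kappa\cdot\nabla\pi_0+g(r_t,k).$$

Here $\pi_0g'\pi_0=0$, and $(b(1-\pi_0))_{\rm ro}=0$ by (5). Thus $\Pi\,\mathrm{Op}(f_{\rm ro}\circ\Phi^{\rm c}_t-b)\Pi=O(\lambda^2)$. Now (6) follows from Theorem 2(ii) and Lemma 4.

### Non-constant $\tau$

Choose $r_0$ with $w:=\nabla\sigma(r_0)\ne0$.

*There is $k_0$ with $w\cdot\nabla\pi_0(k_0)\neq0$.* Otherwise $\pi_0(nw)=\pi_0(0)$ for all $n\in\mathbb N$. Write $nw=k_n-\gamma_n^*$ with $k_n$ bounded and $\gamma_n^*\in\Gamma^*$, and pass to a subsequence along which $k_n$ converges. By equivariance,

$$1=\|\pi_0(nw)\varphi(0)\|=\|\pi_0(k_n)\,e^{-i\gamma_n^*\cdot y}\varphi(0)\|.$$

The vectors $e^{-i\gamma_n^*\cdot y}\varphi(0)$ tend weakly to zero by the Riemann–Lebesgue lemma. The $\pi_0(k_n)$ converge in norm to a rank-one operator. So the right side tends to zero, a contradiction.

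Let $\Phi^0$ be the flow (3) at $\lambda=0$. The ray starting at $(r_0,k_0)$ has $\dot k(0)=-\omega(k_0)w$. Hence $\pi_0(k(t))\ne\pi_0(k_0)$ for all small $t\neq0$. Fix such a $t$. The scalar symbol

$$b=\operatorname{tr}\big(\pi_0\,(\pi_0\circ\Phi^0_t)\big)$$

is independent of $\lambda$ and satisfies $b(r_0,k_0)<1$.

Next we concentrate a state at $(r_0,k_0)$. Take $0\ne\eta\in C_c^\infty(\mathbb R^3)$. Let $u_\lambda\in\operatorname{ran}P$ be the unit vector whose Zak transform is a multiple of

$$\eta\big((k-k_0)/\sqrt\lambda\big)\,e^{-ir_0\cdot k/\lambda}\,\pi_0(k)\varphi(k_0),$$

extended equivariantly. Then $(\lambda x-r_0)u_\lambda\to0$, and $(e^{ik\cdot\gamma}-e^{ik_0\cdot\gamma})u_\lambda\to0$ for each $\gamma\in\Gamma$. The Fourier series $b=\sum_\gamma b_\gamma(r)e^{ik\cdot\gamma}$ gives

$$\hat b=\sum_{\gamma\in\Gamma}b_\gamma(\lambda x+\lambda\gamma/2)\,e^{ik\cdot\gamma}.$$

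This series converges in norm uniformly in $\lambda$, and each $b_\gamma$ is Lipschitz. Therefore $\langle u_\lambda,\hat bu_\lambda\rangle\to b(r_0,k_0)$.

Let $\psi$ be $P_+\Pi u_\lambda$, normalized. It is admissible, and $\psi=u_\lambda+O(\lambda)$ by Lemma 4. Take $f=\pi_0$.

* The left side of (6) is $\|P\psi_t\|^2$. It tends to $1$ by Lemma 4.
* By (5) and (12), $f_{\rm ro}\circ\Phi^{\rm c}_t\in\pi_0\circ\Phi^0_t+\lambda\mathcal S$. By (2), the right side of (6) is $\langle u_\lambda,\hat bu_\lambda\rangle+O(\lambda)$. It tends to $b(r_0,k_0)<1$.

So (6) fails. ∎
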